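\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\MM}{\mathcal M}
\newcommand{\YY}{\mathcal Y}
\newcommand{\DD}{\mathcal D}
\newcommand{\g}{\mathfrak g}
\newcommand{\m}{\mathfrak m}
\newcommand{\tM}{\widetilde M}
\newcommand{\Db}{\mathrm D^{\mathrm b}}
\newcommand{\Halg}{H^*_{\mathrm{alg}}}
\DeclareMathOperator{\Ku}{Ku}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
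\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[A Morse lemma and O'Grady 10]{A Morse lemma, O'Grady 10, and intermediate Jacobians of cubics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M$ be a moduli space of semistable objects in the Kuznetsov component of a smooth cubic fourfold, for a generic stability condition and for twice a Mukai vector of square $2$. Li, Pertusi and Zhao proved that $M$ is resolved by a projective hyperk\"ahler manifold of O'Grady's $10$-dimensional type. We give a simpler proof, in which an elementary Morse lemma determines both the singularities of $M$ and their behaviour in families. We also reprove their compactification of the twisted family of intermediate Jacobians, replacing the wall-crossing for instanton bundles by openness of semistability.
\end{abstract}

\maketitle

\section{Introduction}

A moduli space of semistable sheaves on a K3 surface is usually singular when its Mukai vector is not primitive. O'Grady \cite{OG} found one such space which has a symplectic resolution, and in this way obtained a new deformation class of hyperk\"ahler tenfolds, now called OG10. Lehn and Sorger \cite{LS} then treated all Mukai vectors $2v_0$ with $v_0^2=2$, and showed that a single blow-up gives the resolution.

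The same question can be asked for a smooth complex cubic fourfold $Y$. Its Kuznetsov component
\[
\Ku(Y)=\langle \OO_Y,\OO_Y(1),\OO_Y(2)\rangle^\perp\subset\Db(Y)
\]
has Serre functor $[2]$, like the derived category of a K3 surface \cite{Kuz10}. Stability conditions on $\Ku(Y)$ were constructed in \cite{BLMS}, and they single out a component $\Stab^\dag(\Ku(Y))$ of the stability manifold. Moduli spaces with primitive Mukai vector were described in \cite{BLM+}.

Fix a class $v_0$ of square $2$ in the algebraic Mukai lattice $\Halg(\Ku(Y),\Z)$ and put $v=2v_0$. Call $\tau\in\Stab^\dag(\Ku(Y))$ \emph{$v$-generic} if every strictly semistable object of class $v$ has two stable factors, both of class $v_0$. Let $M=M_\tau(v)$ be the moduli space of semistable objects for such a $\tau$. Our first aim is a simpler proof of the following theorem of Li, Pertusi and Zhao \cite[Theorem 1.1]{LPZ}.

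\begin{thm}[Theorem \ref{thm:main}]\label{thm:intro1}
The space $M$ admits a symplectic resolution $\tM$, and $\tM$ is a projective hyperk\"ahler tenfold of type \textup{OG10}.
\end{thm}

The main difficulty lies at the points $F\oplus F$. There the proof in \cite{LPZ} rests on the work of Lehn and Sorger, who compute the normal cone and prove a rigidity theorem for it. A later approach derives the local structure from formality theorems for the derived endomorphism algebra \cite{BMM,Dav,AS,CPZ}. Both describe one moduli space at a time, whereas to find the deformation type one has to resolve a whole family of them.

We use neither rigidity nor formality. The Kuranishi map of $F\oplus F$ is equivariant for $\mathrm{PGL}_2=\mathrm{SO}_3$, and it vanishes on the deformations that remain direct sums. Two identities for the cross product in $\C^3$ show that the higher order terms of its traceless part can then be removed by a change of coordinates (Section \ref{sec:morse}). Parameters play no role in this argument, so it resolves the moduli spaces in a family simultaneously. Connectedness and the deformation type are then read off from a K3 fiber.

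Specialization to K3 surfaces, and the use of the base point free theorem for projectivity, are taken from \cite{BLM+,LPZ}; see also \cite{Sac2} and \cite[Theorem 4.8]{DM}. To apply that theorem one needs the Bayer--Macr\`i class to be big. In \cite{LPZ} this is shown on an auxiliary projective bimeromorphic model. We deduce it from the primitive case by computing one intersection number on the exceptional divisor. The recent preprints \cite{Pr1,Pr2} on projectivity of Bridgeland moduli spaces are not used.

The second part concerns the main application in \cite{LPZ}. Let $\PP_0\subset(\PP^5)^\vee$ parametrize the smooth hyperplane sections $X$ of $Y$. Let $p\colon J\to\PP_0$ be the twisted family of intermediate Jacobians, whose fiber $J^2(X)$ parametrizes $1$-cycles of degree $2$ on $X$. Compactifications of $J$ and of its untwisted version were constructed by other methods in \cite{LSV,Voi,Sac1}. Take $v_0=\lambda_1+\lambda_2$, where $\lambda_1,\lambda_2$ is the standard basis of the $A_2$-lattice in $\Halg(\Ku(Y),\Z)$. Take $\tau$ in a chamber for $v$ whose closure contains the stability condition $\sigma$ of \cite{BLMS}. We reprove \cite[Theorem 1.3]{LPZ}, again for every smooth $Y$.

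\begin{thm}[Theorem \ref{thm:fibration}]\label{thm:intro2}
Some projective hyperk\"ahler manifold birational to $\tM$ carries a Lagrangian fibration which restricts to $p\colon J\to\PP_0$ over an open subset of its base.
\end{thm}

The longest step of the original proof is a wall-crossing analysis for modules over a Clifford algebra on $\PP^3$. It shows that all stable instanton sheaves on $X$ give stable objects of $\Ku(Y)$ \cite[Theorem 1.2]{LPZ}. We neither use nor reprove that statement. Our observation is that one bundle on each $X$ is enough, and that one can be found by deforming a sum of two ideal sheaves of lines. The passage to a birational model follows the outline of \cite[Section 6]{LPZ}. No result of \cite{LPZ} is assumed anywhere.

\medskip
\noindent\textbf{Plan of the paper.}
Section \ref{sec:prelim} states the foundational results that we quote and chooses a deformation of $Y$. Section \ref{sec:resolution} contains the Morse lemma and the proof of Theorem \ref{thm:intro1}. Section \ref{sec:fibration} proves Theorem \ref{thm:intro2}.

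\section{Preliminaries on moduli spaces of objects in $\Ku(Y)$}\label{sec:prelim}

Here we collect what is needed from the general theory of \cite{BLM+} and from the case of K3 surfaces. Only Lemma \ref{lem:curve} requires an argument. Throughout, $v=2v_0$ with $v_0^2=2$, the stability condition $\tau$ is $v$-generic, and the objects in a moduli space have a fixed phase.

\subsection{Moduli spaces}
The Mukai lattice of $\Ku(Y)$ is even and unimodular of signature $(4,20)$. It has a weight two Hodge structure with $(2,0)$-part $H^{3,1}(Y)$ \cite{AT}. Its integral $(1,1)$-classes form $\Halg(\Ku(Y),\Z)$, on which the pairing is $-\chi$.

Applying genericity to $F\oplus F$, we see that every semistable $F$ of class $v_0$ is stable. A small deformation of $\tau$ changes neither the stable nor the semistable objects of classes $v_0$ and $v$. Indeed, by local finiteness of walls, stable objects stay stable and no new semistable objects appear, while an extension of two stable objects of class $v_0$ is always semistable. So we may assume that $\tau$ lies on no wall for $v_0$ or $v$, and that its central charge $Z_\tau$ takes values in $\Q[i]$.

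\begin{thm}[{\cite[Theorems 21.24, 21.25, and 29.2 with its proof]{BLM+}}]\label{thm:absolute}
\leavevmode
\begin{enumerate}
\item Stability and semistability are open in families. The stack of $\tau$-semistable objects of class $v$ has a good moduli space $M$. This is a proper algebraic space, whose closed points correspond to polystable objects.
\item The Bayer--Macr\`i class $\theta$ on $M$ is the class of a $\Q$-Cartier divisor, and has positive degree on every curve.
\item The space $M_\tau(v_0)$ is a projective hyperk\"ahler fourfold, and its Bayer--Macr\`i class $\theta_0$ is ample.
\end{enumerate}
\end{thm}

By definition \cite{BM}, the degree of $\theta$ on a family $\mathcal E$ over a projective curve is $\Im(-Z_\tau(p_{Y*}\mathcal E)/Z_\tau(v))$, where $p_Y$ is the projection to $Y$. This is additive in $\mathcal E$. Hence the direct sum morphism $s\colon M_\tau(v_0)^2\to M$ satisfies
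\begin{equation}\label{eq:sum}
s^*\theta\equiv\tfrac12(\theta_0\boxplus\theta_0).
\end{equation}

\subsection{Families}
The first part of the next statement is quoted only for the primitive vector $v_0$.

\begin{thm}\label{thm:relative}
Let $Y'$ be a cubic fourfold which is deformation equivalent to $Y$ within the Hodge locus of $v_0$.
\begin{enumerate}
\item \textup{\cite[Corollary 32.1]{BLM+}} There is a family $\YY\to C$ of cubic fourfolds over a smooth connected curve, with $Y=\YY_0$ and $Y'$ among its fibers, along which $v_0$ stays algebraic. There is a stability condition $(\tau_c)_{c\in C}$ on $\Ku(\YY)$ over $C$, with $\tau_c\in\Stab^\dag(\Ku(\YY_c))$, such that $\tau_0$ is an arbitrarily small deformation of $\tau$.
\item \textup{\cite[Theorem 21.24]{BLM+}} The semistable objects of any fixed numerical class form an open substack of the stack of complexes on $\YY/C$. It is of finite type with affine diagonal, and has a good moduli space which is proper over $C$.
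\item \textup{(Mukai's theorem in families; \cite[Theorem 31.1]{BLM+}, \cite[Theorem 1.4]{Per})} For $u\in\{v_0,v\}$, the stack of simple objects of class $u$ without negative self-extensions is smooth over $C$. It is a $\mathbb G_m$-gerbe over a space of relative dimension $u^2+2$.
\end{enumerate}
\end{thm}

\subsection{Specialization to K3 surfaces}
Suppose that $\Halg(\Ku(Y),\Z)$ contains a hyperbolic plane. By \cite[Corollary 29.7]{BLM+} and its proof, $\Ku(Y)\cong\Db(S)$, where the K3 surface $S$ is a moduli space of objects that are stable for a point of $\Stab^\dag(\Ku(Y))$. At that point all skyscraper sheaves on $S$ are stable, so $\Stab^\dag(\Ku(Y))$ corresponds to Bridgeland's distinguished component \cite{Bri}. The known result for K3 surfaces therefore takes the following form.

\begin{thm}[{\cite[Proposition 2.2 and Corollary 3.16]{MeZ}}]\label{thm:K3}
If $\Halg(\Ku(Y),\Z)$ contains a hyperbolic plane, then the blow-up of $M$ along its reduced singular locus is a hyperk\"ahler manifold of type \textup{OG10}.
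\end{thm}

\begin{lem}\label{lem:curve}
There is a family as in Theorem \ref{thm:relative} for which $M_{\tau_0}(v)=M$, every $\tau_c$ is $v$-generic, and the algebraic Mukai lattice of some fiber contains a hyperbolic plane.
\end{lem}

\begin{proof}
The Hodge locus of $v_0$ has codimension at most one in moduli, so we can take $Y'\not\cong Y$. Take $\tau_0$ so close to $\tau$ that it is $v$-generic with moduli space $M$.

The condition $\tau_c$ fails to be $v$-generic exactly when there are nonzero semistable objects $A,B\in\Ku(\YY_c)$ of the given phase with $v(A)+v(B)=v$ and $v(A)\neq v_0$. By the support property, finitely many numerical classes occur. Since Mukai vectors are locally constant, Theorem \ref{thm:relative}(2) shows that these pairs are parametrized by a space proper over $C$. Its image misses $0$, and we remove it from $C$.

Trivialize the Mukai lattice over a disc around $0$, and let $\omega_c$ be a holomorphic generator of the $(2,0)$-part. The line $\C\omega_c$ is not constant, by the Torelli theorem. The real orthogonal complement of $v_0,\omega_0,\bar\omega_0$ has signature $(1,20)$, so it is spanned by isotropic vectors. Hence there is a real isotropic $x\perp v_0$ such that
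\begin{equation}\label{eq:zero}
c\longmapsto(\omega_c,x)\quad\text{has an isolated zero in the disc.}
\end{equation}
Property \eqref{eq:zero} is open in $x$, by Hurwitz's theorem. Rational points are dense in the isotropic cone of the indefinite lattice $v_0^\perp$ of rank $23$, so we may take $x$ integral and primitive.

The sublattice $\Z v_0+\Z x$ is primitive, because $(av_0+bx)^2=2a^2$ is even only for integral $a\in\Q$. Thus there is an integral $e$ with $(e,v_0)=(e,x)=1$. Choose an integral $y\perp v_0,x$ with $y^2\neq0$, and set
\[
w_n=e+ny-\tfrac12(e+ny)^2\,x .
\]
Then $w_n^2=0$ and $(w_n,v_0)=1$, so $v_0$ and $w_n$ span a hyperbolic plane. As $w_n/n^2$ tends to a nonzero multiple of $x$, the vector $w_n$ satisfies \eqref{eq:zero} for large $n$. It is then algebraic on some fiber.
\end{proof}

\section{Resolution of the moduli space $M_\tau(2v_0)$}\label{sec:resolution}

We now prove Theorem \ref{thm:intro1}, in the following form.

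\begin{thm}\label{thm:main}
The space $M$ is a normal projective variety. The blow-up $b\colon\tM\to M$ of its reduced singular locus is a symplectic resolution, and $\tM$ is a projective hyperk\"ahler tenfold of type \textup{OG10}.
\end{thm}

We first describe two affine models and prove the Morse lemma for them. We then show that they give the local structure of the relative moduli space, and finish with the global statements.

\subsection{The two affine models}\label{sec:models}
Consider a group $G$ with Lie algebra $\g$, a representation $W$, and an equivariant quadratic map $\mu\colon W\to\g$ of one of the following two kinds.
\begin{enumerate}
\item[(a)] $G=\C^*$ acts on $W=\C^2\oplus\C^2$ with weights $1$ and $-1$, and $\mu(x,y)=x_1y_1+x_2y_2$.
\item[(b)] $G=\mathrm{PGL}_2=\mathrm{SO}_3$, so that $\g=\C^3$ with scalar product $\langle\ ,\ \rangle$ and bracket $\times$. Here $W=\g^{\oplus4}$ and $\mu(x_1,\dots,x_4)=x_1\times x_2+x_3\times x_4$.
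\end{enumerate}
Let $T\subset G$ be a maximal torus. In case (a) we have $W^T=0$. In case (b) we have $\g^T=\C h$ for a unit vector $h$, and $W^T=(\C h)^{\oplus4}$. Set $Z=\mu^{-1}(0)\sslash G$.

We will use the first fundamental theorem for $\mathrm{SO}_3$ \cite{Weyl}: the invariants of any number of vectors $x_i\in\C^3$ are generated by the $\langle x_i,x_j\rangle$ and the $\det(x_i,x_j,x_k)$. The next lemma is known \cite{OG,KL,LS}, and we include its short proof.

\begin{lem}\label{lem:model}
The scheme $\mu^{-1}(0)$ is integral and normal, of codimension $\dim\g$ in $W$. The blow-up $\widetilde Z$ of the reduced singular locus of $Z$ is smooth. In case \textup{(a)}, $Z$ is the surface singularity $A_1$.
\end{lem}

\begin{proof}
In case (a), $\mu^{-1}(0)$ is a quadric cone of rank $4$. The invariants $x_iy_j$ identify $Z$ with the cone of $2\times2$ matrices of zero trace and determinant, and everything follows.

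In case (b), the image of $d\mu$ is $\sum x_i\times\g$. This is all of $\g$ unless the $x_i$ are proportional, which happens on a set of dimension $6$. Every component of $\mu^{-1}(0)$ has dimension at least $9$. So $\mu^{-1}(0)$ is a complete intersection, smooth in codimension one, and therefore normal. Being a cone it is connected, hence integral.

Write $W=\g\otimes V=V^{\oplus3}$, with $V$ symplectic of dimension $4$. The components of $\mu(a_1,a_2,a_3)$ are the symplectic products of the $a_j$. Thus $\mu=0$ means that the $a_j$ lie in a Lagrangian plane $\Lambda$. The determinants then vanish, and the Gram matrix $B=a_1^2+a_2^2+a_3^2$ of the $x_i$ identifies $Z$ with the sixfold
\[
\bigcup\nolimits_\Lambda\Sym^2\Lambda\subset\Sym^2V .
\]
Let $\widetilde Z$ be the variety of pairs $(B,\Lambda)$ with $B\in\Sym^2\Lambda$. It is a vector bundle over the Lagrangian Grassmannian, and maps isomorphically to $Z$ where $B$ has rank $2$. At a point $a^2\neq0$ the tangent space of $Z$ contains $aV+\Sym^2(a^\perp)$, which has dimension $7$. So the singular locus of $Z$ is the Veronese cone $\{a^2\}$, whose ideal is generated by the $2\times2$ minors of $B$. Its blow-up is the closure of the graph of $B\mapsto[\wedge^2B]$. For $B\in\Sym^2\Lambda$ of rank $2$, the point $[\wedge^2B]$ is the Veronese image of the Pl\"ucker point of $\Lambda$. Hence this closure is $\widetilde Z$.
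\end{proof}

\subsection{A Morse lemma with parameters}\label{sec:morse}
For a polynomial map $\xi\colon W\to W$, write $d\mu(\xi)$ for the map $w\mapsto d\mu_w(\xi(w))$.

\begin{lem}\label{lem:covariants}
Every equivariant polynomial map $f\colon W\to\g$ which vanishes on $W^T$ equals $d\mu(\xi)$ for some equivariant polynomial map $\xi\colon W\to W$.
\end{lem}

\begin{proof}
In case (a), an invariant without constant term has the form $x_1\eta_1+x_2\eta_2$, with $\eta_i$ of the same weight as $y_i$. Take $\xi=(0,\eta)$.

In case (b), the maps $d\mu(\xi)$ are exactly the sums $\sum x_i\times f_i$ with $f_i\colon W\to\g$ equivariant. They form a module $\DD$ over the invariants. They vanish on $W^T$, since $f_i(W^T)\subset\C h$. Applying the first fundamental theorem to $\langle f,x_5\rangle$, we see that $f$ is a combination of the $x_i$ and the $x_i\times x_j$ with invariant coefficients. Now $\DD$ contains $x_i\times x_j$, and it also contains
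\begin{align*}
\det(x_i,x_j,x_k)\,x_l&=\langle x_i,x_l\rangle\,x_j\times x_k+\langle x_j,x_l\rangle\,x_k\times x_i+\langle x_k,x_l\rangle\,x_i\times x_j,\\
\langle x_i,x_k\rangle\,x_j-\langle x_i,x_j\rangle\,x_k&=x_i\times(x_j\times x_k).
\end{align*}
By the first identity, $f$ is congruent modulo $\DD$ to a linear combination of the maps
\[
\langle x_{i_1},x_{i_2}\rangle\cdots\langle x_{i_{2r-1}},x_{i_{2r}}\rangle\,x_{i_0}\qquad(r\geq0).
\]
By the second, $i_0$ can be exchanged with any other index, so we may assume $i_0\leq\dots\leq i_{2r}$. At the point $x_i=z_ih$ of $W^T$ such a map has the value $z_{i_0}\cdots z_{i_{2r}}h$. These monomials are linearly independent and $f$ vanishes on $W^T$, so the combination is zero.
\end{proof}

The usual proof of the formal Morse lemma now applies. Let $G$ act trivially on a parameter space $\C^m$ with coordinates $z$.

\begin{prop}\label{prop:morse}
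Let $\kappa\colon\C^m\times W\to\g$ be an equivariant formal map at the origin. Assume that $\kappa$ vanishes on $\C^m\times W^T$, and that the quadratic term of $\kappa(0,w)$ is $\mu(w)$. Then an equivariant formal change of coordinates which fixes $z$ transforms $\kappa(z,w)$ into $\mu(w)$.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:covariants} to the coefficient of each monomial in $z$. This writes every homogeneous term of $\kappa$ as $d\mu(\xi)$, with $\xi(z,w)$ equivariant and homogeneous. We have $\xi(z,0)\in W^G=0$, so $\kappa$ has order at least two in $w$. Hence $\kappa-\mu$ has total order $n\geq3$.

Let $d\mu(\xi)$ be its term of degree $n$, so that $\xi$ has degree $n-1$. Since $2n-2>n$, the map $\kappa(z,w-\xi)-\mu(w)$ has order greater than $n$. The substitution is equivariant, so it preserves $\C^m\times W^T$, and the new map again satisfies the hypotheses. Repeat. The successive substitutions have increasing order, so their composition converges.
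\end{proof}

\subsection{Local structure of the relative moduli space}
Fix a family as in Lemma \ref{lem:curve}. Let $\MM\to C$ be the stack of semistable objects with Mukai vector $v$, and let $M_C\to C$ be its good moduli space. Good moduli spaces commute with base change, so the fiber of $M_C$ over $c$ is $M_{\tau_c}(v)$. At stable objects, $M_C$ is smooth over $C$ of relative dimension $10$, by Theorem \ref{thm:relative}(3).

Any other closed point is given by $E=F_1\oplus F_2\in\Ku(\YY_c)$, with $F_i$ stable of class $v_0$. Put $G=\Aut(E)/\C^*$, and let $T$ be the image of the torus which scales the two summands. There are equivariant decompositions
\begin{equation}\label{eq:ext}
\Ext^1(E,E)=\C^k\oplus W,\qquad\Ext^2(E,E)=\C\oplus\g,
\end{equation}
such that the $\g$-component of the Yoneda square $e\mapsto e\circ e$ is one of the maps $\mu$ of Section \ref{sec:models}.
\begin{enumerate}
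\item[(a)] If $F_1\not\cong F_2$, take $k=8$, $W=\Ext^1(F_1,F_2)\oplus\Ext^1(F_2,F_1)$ and $\g=\Ext^2(F_1,F_1)$. The two summands of $W$ have dimension $v_0^2=2$ and are Serre dual.
\item[(b)] If $F_1=F_2=F$, put $V=\Ext^1(F,F)\cong\C^4$. The Yoneda pairing on $V$ is perfect by Serre duality, and alternating because $F$ is unobstructed. Split $\Ext^1(E,E)=\mathfrak{gl}_2\otimes V$ and $\Ext^2(E,E)=\mathfrak{gl}_2$ into scalar and traceless parts, so that $k=4$. In a symplectic basis of $V$, the Yoneda square is $[x_1,x_2]+[x_3,x_4]$.
\end{enumerate}

\begin{prop}\label{prop:local}
The formal completion of $M_C$ at $[E]$ is isomorphic over $C$ to the formal completion of $C\times\C^k\times Z$ at $(c,0,0)$.
\end{prop}

\begin{proof}
\textbf{Step 1: the Kuranishi map.}
The slice theorem \cite[Theorem 4.12]{AHR} gives an affine $\Aut(E)$-scheme $\Spec A$, a fixed point $u$, and an \'etale morphism $[\Spec A/\Aut(E)]\to\MM$ which sends $u$ to $E$, preserves its stabilizer, and induces an \'etale morphism of good moduli spaces. Let $\widehat A$ be the completion at $u$. Then
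\begin{equation}\label{eq:invariants}
\widehat\OO_{M_C,[E]}=\widehat A^{\Aut(E)},
\end{equation}
and $\widehat A$ carries an equivariant miniversal deformation of $E$ over $C$. By reductivity we can write $\widehat A=P/I$ equivariantly, where $(P,\m)$ is the completed local ring of $C\times\Ext^1(E,E)$ at $(c,0)$.

The obstruction to extending this deformation to $P/\m I$ \cite[Theorem 3.1.1]{Lie} is a linear map
\[
o\colon\Ext^2(E,E)^*\longrightarrow I/\m I .
\]
It is equivariant by naturality. It is surjective by miniversality, since otherwise the deformation would extend to $P/I'$ for some $I'\subsetneq I$. Lift $o$ equivariantly to $I$. We obtain an equivariant formal map
\[
\kappa\colon C\times\Ext^1(E,E)\longrightarrow\Ext^2(E,E)
\]
whose components generate $I$. The quadratic term of $\kappa(c,e)$ is the primary obstruction $e\circ e$.

\smallskip
\noindent\textbf{Step 2: $\kappa$ vanishes on the fixed locus of $T$.}
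Let $Q$ be the quotient of $P$ defining this locus, and put $\bar I=IQ$. The torus which scales $F_1$ and $F_2$ acts trivially on $Q/\bar I$. So over $Q/\bar I$ the deformation splits into weight spaces, which are deformations of $F_1$ and $F_2$. Both extend to $Q/\m\bar I$, by Theorem \ref{thm:relative}(3). Hence the composition of $o$ with $I/\m I\to\bar I/\m\bar I$ is zero. It is also surjective, so $\bar I=0$ by Nakayama's lemma.

Write $\kappa=(\kappa_0,\kappa_\g)$ according to \eqref{eq:ext}. By Proposition \ref{prop:morse}, with $C\times\C^k$ as parameter space, we may now assume $\kappa_\g=\mu$.

\smallskip
\noindent\textbf{Step 3: the equation $\kappa_0$ is redundant.}
Put $d=\dim\Aut(E)$. The ring $P/(\mu)$ is the completion of a graded domain, by Lemma \ref{lem:model}. So it is a domain, of dimension $1+(8+2d)-(d-1)=10+d$.

If $F_1\not\cong F_2$, a non-split extension of $F_2$ by $F_1$ is simple and semistable, and it degenerates to $F_1\oplus F_2$. Moreover, $F\oplus F$ is a limit of such sums. So in both cases $E$ lies in the closure of the locus of simple objects in $\MM$. Along that locus $\MM$ has dimension $10$, by Theorem \ref{thm:relative}(3). Since $\Spec A\to\MM$ is smooth of relative dimension $d$, we get $\dim\widehat A\geq10+d$. The surjection $P/(\mu)\to\widehat A$ is therefore an isomorphism. Taking invariants and using \eqref{eq:invariants} finishes the proof.
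\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
By Proposition \ref{prop:local} and Lemma \ref{lem:model}, $M$ is normal. Its singular locus $\Sigma$ is the image of the finite morphism $s\colon M_\tau(v_0)^2\to M$.

\smallskip
\noindent\textbf{Step 1: the deformation type.}
Let $\tM_C$ be the blow-up of the reduced singular locus of $M_C$. Both the reduced singular locus and its blow-up commute with passage to a completed local ring. So over a singular point, $\tM_C$ is formally isomorphic to $C\times\C^k\times\widetilde Z$. It follows that $\tM_C\to C$ is smooth and proper, and that its fiber over $c$ is the blow-up of the reduced singular locus of $M_{\tau_c}(v)$. The fiber over $0$ is $\tM$, and some fiber is a hyperk\"ahler manifold of type OG10, by Theorem \ref{thm:K3}.

By Ehresmann's theorem, $\tM$ is connected and $c_1(\tM)=0$. Moreover, $\tM$ inherits the Fujiki relation: there are a quadratic form $q$ on $H^2(\tM,\Q)$ and a constant $\gamma>0$ with
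\begin{equation}\label{eq:fujiki}
\alpha^{10}=\gamma\,q(\alpha)^5\qquad\text{for all }\alpha\in H^2(\tM,\Q).
\end{equation}

\smallskip
\noindent\textbf{Step 2: projectivity.}
Let $D$ be the exceptional divisor of $b$ and put $\tilde\theta=b^*\theta$. The general transversal singularity along $\Sigma$ is $A_1$, so $D$ has degree $-2$ on the general fiber of $D\to\Sigma$. As $s^*\theta$ is ample by \eqref{eq:sum}, we find
\[
\tilde\theta^8\cdot D^2=-2\,\theta^8\cdot\Sigma\neq0 .
\]
If $\tilde\theta^{10}$ were zero, then $q(\tilde\theta)=0$. By \eqref{eq:fujiki} the polynomial $(\tilde\theta+tD)^{10}$ would be divisible by $t^5$, although its coefficient of $t^2$ is not zero. So the nef class $\tilde\theta$ has $\tilde\theta^{10}>0$, and is big.

The base point free theorem holds on Moishezon manifolds: a nef divisor $L$ with $L-K$ nef and big is semiample (\cite{Anc}, \cite[Theorem 4.8]{Fuj}). Thus $\tilde\theta$ is semiample. Since $M$ is normal, $b_*\OO_{\tM}=\OO_M$, so $\theta$ is semiample too. It is positive on every curve, hence ample. Therefore $M$ and its blow-up $\tM$ are projective.

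\smallskip
\noindent\textbf{Step 3: the symplectic form.}
Step 2 applies to every fiber of $\tM_C\to C$, so all fibers are K\"ahler. In a smooth proper family of K\"ahler manifolds over a connected base, all fibers are hyperk\"ahler as soon as one is \cite[Proposition 9 and the subsequent remarks]{Bea83}. Hence $\tM$ is hyperk\"ahler of type OG10, and $b$ is a symplectic resolution. \qed

\begin{rmk}
The symplectic form agrees up to a scalar with the natural one on the stable locus \cite{KuM}. Indeed, any $2$-form on $M\setminus\Sigma$ extends to $\tM$ over the $A_1$ points, which are quotient singularities. The rest of $D$ has dimension $7$, so the form extends to all of $\tM$.
\end{rmk}

\section{Application: compactifying the twisted intermediate Jacobians}\label{sec:fibration}

In this section $v_0=\lambda_1+\lambda_2$, and the $v$-generic stability condition $\tau$ lies in a chamber whose closure contains $\sigma$. The morphism $p\colon J\to\PP_0$ is smooth and projective, and its fibers are torsors under abelian fivefolds \cite{Voi}. We prove Theorem \ref{thm:intro2} in the following form.

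\begin{thm}\label{thm:fibration}
There are a projective hyperk\"ahler manifold $N$ birational to $\tM$, a Lagrangian fibration $\pi\colon N\to B$, and an open immersion $\PP_0\subset B$, such that $\pi^{-1}(\PP_0)\cong J$ over $\PP_0$.
\end{thm}

\subsection{Lines and instanton bundles}
For a line $\ell\subset Y$ there is an object $P_\ell\in\Ku(Y)$ of class $v_0$, which fits into a triangle
\begin{equation}\label{eq:line}
\OO_Y(-1)[1]\longrightarrow P_\ell\longrightarrow\II_{\ell/Y}.
\end{equation}
It is $\sigma$-stable by \cite[Theorem 1.1]{lines}. So $P_\ell^{\oplus2}$ is semistable near $\sigma$, hence on the whole chamber of $\tau$, and $P_\ell$ is $\tau$-stable. The morphism $\ell\mapsto P_\ell$ from the Fano variety of lines to $M_\tau(v_0)$ is injective, and both are irreducible projective fourfolds. Thus every point of $M_\tau(v_0)$ is some $P_\ell$.

Let $\iota\colon X\hookrightarrow Y$ be a smooth hyperplane section. An \emph{instanton sheaf} on $X$ is a semistable sheaf of rank $2$ with $c_1=0$, $c_2=2$ and $c_3=0$. An example is $\II_{\ell/X}^{\oplus2}$, for a line $\ell\subset X$. We use the following facts (\cite[Theorems 3.5 and 4.8]{Dru}, \cite{Bea02}, \cite[Lemma 3.1]{Kuz12}).
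\begin{enumerate}
\item[(i)] The moduli space of instanton sheaves on $X$ is smooth and irreducible. The stable bundles form a dense open subset, and $c_2$ embeds this subset as an open subset of $J^2(X)$.
\item[(ii)] Such a bundle $F$ satisfies $H^*(X,F(-j))=0$ for $j=0,1,2$. In other words, $\iota_*F\in\Ku(Y)$.
\end{enumerate}
As $X$ varies, $c_2$ identifies the relative moduli space of these bundles with an open subset of $J$. Let $U\subset J$ be the smaller open subset on which $\iota_*F$ is $\tau$-stable, of the same phase as the $P_\ell$.

\begin{prop}\label{prop:open}
The set $U$ meets every fiber of $p$, and $F\mapsto\iota_*F$ defines an open immersion $U\hookrightarrow M\setminus\Sigma\subset\tM$.
\end{prop}

\begin{proof}
Let $\mathsf{pr}$ be the projection to $\Ku(Y)$ for the semiorthogonal decomposition
\[
\Db(Y)=\langle\OO_Y(-2),\OO_Y(-1),\Ku(Y),\OO_Y\rangle .
\]
It is a composition of mutations, so it can be applied to families. It kills $\OO_Y$ and $\OO_Y(-1)$, and hence also $\OO_X$. From \eqref{eq:line} we recover an identity observed in \cite{LPZ}:
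\[
\mathsf{pr}(\iota_*\II_{\ell/X})\cong\mathsf{pr}(\OO_\ell)[-1]\cong\mathsf{pr}(\II_{\ell/Y})\cong P_\ell .
\]

Fix $X$ and a line $\ell\subset X$. The moduli space of instanton sheaves is a good quotient of an open subset $R$ of a Quot scheme. The closure in $R$ of the locus of stable bundles is invariant, and by (i) it surjects onto the quotient. So it contains every closed orbit, and in particular the orbit of the polystable sheaf $\II_{\ell/X}^{\oplus2}$. Apply $\mathsf{pr}\circ\iota_*$ to the universal sheaf over $R$. On that orbit we get the semistable object $P_\ell^{\oplus2}$. By openness of semistability, there is a stable bundle $F$ for which $\mathsf{pr}(\iota_*F)=\iota_*F$ is semistable, of class $v$ and of the same phase.

If $\iota_*F$ were strictly semistable, there would be a triangle $P_{\ell_1}\to\iota_*F\to P_{\ell_2}$. By \eqref{eq:line}, the sheaf $\OO_Y(-1)$ would inject into $\mathcal H^{-1}(\iota_*F)=0$. So $\iota_*F$ is stable, and $U$ meets $J^2(X)$.

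Finally, $\iota_*F$ determines both $X$ and $F$. Thus $U\to M\setminus\Sigma$ is an injective morphism of smooth complex varieties of dimension $10$, hence an open immersion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:fibration}}
We need one general result on hyperk\"ahler manifolds. Let $L$ be a line bundle on a projective hyperk\"ahler $2n$-fold, such that $|L|$ has no fixed component and $L$ has Iitaka dimension $n$. Then on some projective hyperk\"ahler birational model, a power of $L$ is the pullback of an ample line bundle by a Lagrangian fibration \cite[Theorem 1.2 and Corollary 3.9]{MaZ}.

\smallskip
\noindent\textbf{Step 1: $J$ embeds in $\tM$ outside codimension two.}
By Proposition \ref{prop:open} there is a birational map $g\colon J\dashrightarrow\tM$. It is defined on an open set $J_0\supset U$ whose complement has codimension at least two. Let $\Omega$ be a nowhere vanishing $10$-form on $\tM$. Then $g^*\Omega$ extends to a section $\Omega_J$ of $K_J$. The bundle $K_J$ is trivial on each fiber of $p$, so on each fiber $\Omega_J$ vanishes either everywhere or nowhere. But $\Omega_J$ does not vanish on $U$, which meets every fiber. Hence $\Omega_J$ vanishes nowhere. It follows that $g|_{J_0}$ is \'etale and birational, so it is an open immersion.

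\smallskip
\noindent\textbf{Step 2: the fibration.}
The rational map $p\circ g^{-1}\colon\tM\dashrightarrow(\PP^5)^\vee$ is given by a linear system without fixed component. Let $L$ be its line bundle, so that $L|_{J_0}=p^*\OO(1)$. For $m\geq1$, Hartogs' theorem and the equality $p_*\OO_J=\OO_{\PP_0}$ give
\[
H^0\big((\PP^5)^\vee,\OO(m)\big)\subset H^0(\tM,L^m)\subset H^0(J_0,p^*\OO(m))=H^0(\PP_0,\OO(m)).
\]
By the second inclusion, the map defined by $|L^m|$ factors on $J_0$ as $\beta_m\circ p$. By the first, $\beta_m$ is an immersion of $\PP_0$, because a linear projection turns it into the Veronese map. So $L$ has Iitaka dimension $5$.

By the result quoted above, there is a birational model $N$ on which $|L^m|$ defines a Lagrangian fibration $\pi\colon N\to B$, for a suitable $m$. Birational hyperk\"ahler manifolds are isomorphic in codimension one, so $L^m$ has the same sections on $N$ as on $\tM$. Hence $B$ is the closure of $\beta_m(\PP_0)$, and it contains $\PP_0$ as an open subset.

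\smallskip
\noindent\textbf{Step 3: the fibers over $\PP_0$.}
We now have a birational map $f\colon\pi^{-1}(\PP_0)\dashrightarrow J$ over $\PP_0$. Its source is smooth, and $p$ is proper with no rational curves in its fibers. So $f$ is a morphism, by Abhyankar's lemma \cite[Corollary 1.5]{KM}, and it is proper because $\pi$ is. The form $f^*\Omega_J$ is the restriction of a nonzero holomorphic $10$-form on $N$, so it vanishes nowhere. Thus $f$ is \'etale, proper and birational. It is therefore an isomorphism. \qed

\end{document}
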